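\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\bnu}{{\underline{\nu}}}
\newcommand{\ch}{\mathfrak{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}^{f}}
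\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hSig}{\widehat{\Sigma}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tS}{\tilde{\mathbf{S}}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\eu}{eu}

\title{Quiver Schur algebras as intersections of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stroppel and Webster that the cyclotomic quiver Schur algebra is a graded version of the cyclotomic $q$-Schur algebra of Dipper, James and Mathas.

We show that the convolution algebra consists of the operators preserving certain ideals generated by Euler classes. After completion, this identifies it with a sum of intersections $m_\mu\cH\cap\cH m_\la$ in the affine Hecke algebra. The cyclotomic quotient is then read off from a bimodule decomposition of $\cH$. The proof works over any field and for all $e\geq 2$, and it needs no generators, relations or tableaux for the Schur algebras. Graded cellularity follows as a corollary.
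\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brundan and Kleshchev \cite{BK} and Rouquier \cite{Rou} discovered that cyclotomic Hecke algebras are quotients of the quiver Hecke algebras of \cite{KL,Rou}, and are therefore graded. Stroppel and Webster \cite{SW} extended this to the cyclotomic $q$-Schur algebras of \cite{DJM}. The two algebras in their theorem have very different origins. One is a quotient of the Borel--Moore homology of a Steinberg variety, and the other is the endomorphism algebra of a sum of permutation modules. This paper addresses the question
\begin{center}
\emph{Can these algebras be identified directly, without first finding cellular bases for them?}
\end{center}
They can, because on both sides the spaces of morphisms are cut out by divisibility conditions, and the conditions are the same.

To state the result, let $\K$ be a field and $q\in\K^\times$. Let $e\in\{2,3,\dots,\infty\}$ be minimal with $1+q+\dots+q^{e-1}=0$. Put $I=\Z/e\Z$, or $I=\Z$ if $e=\infty$, and let $\Gamma$ be the quiver with vertices $I$ and arrows $i\to i+1$. We set
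\[
\sigma(X)=qX,\quad \zeta_i=q^i\quad\text{if }q\neq1,\qquad\qquad \sigma(X)=X+1,\quad\zeta_i=i\quad\text{if }q=1.
\]
Thus the $\zeta_i$, $i\in I$, are distinct and $\sigma(\zeta_i)=\zeta_{i+1}$. Fix charges $\ch_1,\dots,\ch_\ell\in I$, and put $Q_k=\zeta_{\ch_k}$, $\bnu=(\omega_{\ch_1},\dots,\omega_{\ch_\ell})$ and $\nu=\sum_k\omega_{\ch_k}$. Let $\fH_n$ be the {\bf cyclotomic Hecke algebra} of rank $n$ with parameters $q,Q_1,\dots,Q_\ell$; for $q=1$ we mean the degenerate one. The {\bf cyclotomic $q$-Schur algebra} is
\begin{equation}\label{eq:S}
\bS^\bnu=\bigoplus_{n\geq0}\bS_n,\qquad \bS_n=\End_{\fH_n}\Big(\bigoplus_\mu m_\mu\fH_n\Big),
\end{equation}
where $\mu$ runs over the $\ell$-multi-compositions of $n$ without zero parts and $m_\mu$ is recalled in \eqref{eq:m}. Let $A^\bnu$ be the {\bf cyclotomic quiver Schur algebra} of Definition~\ref{def:A}, and $R^\nu$ the cyclotomic quiver Hecke algebra. The main result of \cite{SW} is the following.

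\begin{introthm}\label{thmA}
There is an algebra isomorphism $\Phi\colon A^\bnu\to\bS^\bnu$ which extends the Brundan--Kleshchev isomorphism $R^\nu\cong\bigoplus_n\fH_n$. In particular, $\bS^\bnu$ inherits a $\Z$-grading.
\end{introthm}

We use the permutation modules of \cite{DJM}. The version with signed permutation modules, used in \cite{SW}, is equivalent; it goes with the opposite orientation of $\Gamma$, see Remark~\ref{rem:signed}.

The proof has two halves. Let $\cH$ be the affine Hecke algebra, and let $\mu,\la$ now have an extra component numbered $0$. We first show that the convolution algebra has the same completion as
\[
\tS_n=\bigoplus_{\mu,\la}\;m_\mu\cH\cap\cH m_\la .
\]
We then decompose $\cH$ as a bimodule over the finite Hecke algebra, in such a way that every $m_\mu\cH$, every $\cH m_\la$ and the cyclotomic ideal are all homogeneous. This shows that $\tS_n\to\bS_n$ is onto, and one application of the Mackey formula finds the kernel.

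The original proof goes through cellularity. Here the implication is reversed, and we obtain the following for all $e$, including $e=2$.

\begin{introthm}\label{thmB}
The algebra $A^\bnu$ is graded cellular in the sense of \cite{HM}. Under $\Phi$, its cellular ideals are those of Dipper, James and Mathas, and its cell modules are graded lifts of the Weyl modules.
\end{introthm}

We do not reprove the combinatorial degree formula of \cite{SW} or the applications to Fock space given there.

Let us compare with earlier work. The proof in \cite{SW} straightens diagrams to a basis indexed by semistandard tableaux and then counts dimensions. It relies on the Hu--Mathas basis, on Webster's tensor product algebras and on the basis theorem of \cite{DJM}. The strategy of comparing completed polynomial representations goes back to Lusztig \cite{Lus} and Rouquier \cite{Rou}. It was applied to Schur algebras by Webster \cite{Web}, by Miemietz and Stroppel \cite{MiS}, and by Maksimau and Stroppel \cite{MaS}; see also \cite{LM}. The paper \cite{MaS} is the closest to ours. It builds a higher level affine Schur algebra on top of a higher level affine Hecke algebra, identifies its completion with that of the quiver Schur algebra, and shows that it surjects onto $\bS_n$. Shen, Song and Wang \cite{SSW} present this affine algebra by webs, and identify its cyclotomic quotient with $\bS_n$ by means of a semistandard basis; the degenerate case is in \cite{SoW}. Our two halves follow the outline formed by \cite{MaS} and \cite{SSW}, but replace the presentations and basis theorems in each by a direct argument.

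Two further ideas are borrowed. The description of Hecke algebras by vanishing conditions on difference operators is due to Ginzburg, Kapranov and Vasserot \cite{GKV}; see Crisan \cite{Cri} for recent work in this direction on general convolution algebras. Theorem~\ref{thm:lattice} and Lemma~\ref{lem:hecke} are versions of this principle, proved here in the form we need. The description of morphisms by intersections $m_\mu\fH_n\cap\fH_nm_\la$ comes from \cite{DJM}.

No result of \cite{SW} is used. Apart from basic facts on equivariant homology, Hecke algebras and Demazure operators, the proof of Theorem~\ref{thmA} quotes only the self-injectivity of $\fH_n$ and the eigenvalues of its Jucys--Murphy elements. The theorem of \cite{BK} serves only to recognize the restriction of $\Phi$.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:quiver} recalls the quiver Schur algebra and describes it by divisibility conditions.
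\item Section~\ref{sec:affine} introduces $\tS_n$ and compares the completions.
\item Section~\ref{sec:cyc}, which is independent of the geometry, computes the cyclotomic quotient of $\tS_n$.
\item Section~\ref{sec:iso} deduces Theorems~\ref{thmA} and~\ref{thmB}.
\end{itemize}

\section{The quiver Schur algebra}\label{sec:quiver}

\subsection{Flagged representations and the convolution algebra}
From now on a {\bf multi-composition} of $n$ is a tuple $\mu=(\mu^{(0)},\dots,\mu^{(\ell)})$ of possibly empty sequences of positive integers with total sum $n$. Read in order, its parts cut $\{1,\dots,n\}$ into intervals, the {\bf blocks}, whose stabilizer is the Young subgroup $S_\mu\subset S_n$. We write $c_\mu(r)=k$ if the block of $r$ belongs to $\mu^{(k)}$, and $r\preceq_\mu s$ if the block of $r$ does not come after the block of $s$. We call $\mu$ {\bf violating} if $\mu^{(0)}\neq\emptyset$. The non-violating $\mu$ are those occurring in \eqref{eq:S}. We abbreviate $\tau=(\emptyset,\dots,\emptyset,(1^n))$.

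Fix a dimension vector $\bd=(d_i)_{i\in I}$ with sum $n$. Put $V=\bigoplus_iV_i$ with $V_i=\mathbb{C}^{d_i}$, and $G=\prod_iGL(V_i)$. Let $W=\bigoplus_iW_i$ have basis $w_1,\dots,w_\ell$ with $w_k\in W_{\ch_k}$, and let $W^{\leq k}$ be the span of $w_1,\dots,w_k$. The space of representations $(f,\gamma)$ of $\Gamma$ with shadow vertices is
\[
N=\bigoplus_{h\in I\sqcup\{\bullet\}}N^h,\qquad N^i=\Hom(V_i,V_{i+1}),\qquad N^\bullet=\bigoplus_{i\in I}\Hom(V_i,W_i).
\]
Let $\cF_\mu$ be the variety of flags $0=F^0\subset F^1\subset\dots\subset V$ of $I$-graded subspaces such that $\dim F^j/F^{j-1}$ is the size of the $j$th block. It is a finite disjoint union of partial flag varieties of $G$. Its components correspond to the tuples of vector compositions of \cite{SW}. Let $\fQ_\mu\subset\cF_\mu\times N$ be the subbundle defined by
\[
f(F^j)\subset F^{j-1},\qquad \gamma(F^j)\subset W^{\leq k}\ \text{ if the $j$th block belongs to }\mu^{(k)}.
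\]
We write $H^G_*$ for equivariant Borel--Moore homology with coefficients in $\K$, and refer to \cite[Ch.~2]{CG} for convolution.

\begin{definition}[\cite{SW}]\label{def:A}
The {\bf quiver Schur algebra} is the convolution algebra
\[
\tA_\bd=\bigoplus_{\mu,\la}\tA_{\mu\la},\qquad \tA_{\mu\la}=H_*^G(\fQ_\mu\times_N\fQ_\la).
\]
A class of homological degree $j$ lying over components $\fQ\subset\fQ_\mu$ and $\fQ'\subset\fQ_\la$ is given degree $\dim_{\mathbb C}\fQ+\dim_{\mathbb C}\fQ'-j$. The class of the diagonal is an idempotent $1_\mu\in\tA_{\mu\mu}$. Let $A_\bd$ be the quotient of $\tA_\bd$ by the {\bf violating ideal}, generated by the $1_\mu$ with $\mu$ violating. The {\bf cyclotomic quiver Schur algebra} is $A^\bnu=\bigoplus_\bd A_\bd$.
\end{definition}

\begin{remark}
In \cite{SW} the ideal is generated by those violating idempotents whose first block has a root as its dimension vector $\mathbf c$. As observed there, this kills all violating idempotents. Indeed, if $\mathbf c$ is not an imaginary root, then $c_i>c_{i-1}$ for some $i$. Split $\alpha_i$ off to the left, apply $c_i-c_{i-1}-1$ dots and merge again. This gives $\pm1$, being the integral over $\mathbb P^{c_i-1}$ of a monic polynomial of degree $c_i-1$ in the tautological class.
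\end{remark}

\subsection{A faithful polynomial representation}
The components of $\cF_\tau$ are indexed by the sequences $\Bi=(i_1,\dots,i_n)$ containing each $i$ exactly $d_i$ times. With $y_r=c_1(F^r/F^{r-1})$ we have
\[
\Pol:=H_G^*(\cF_\tau)=\bigoplus_\Bi\K[y_1,\dots,y_n]\,e(\Bi).
\]
The group $S_n$ acts by permuting the $y_r$ and the entries of $\Bi$ simultaneously. Pull-back identifies $H^*_G(\cF_\mu)$ with $\Pol^{S_\mu}$, and $\Lambda:=H_G^*(\mathrm{pt})$ with $\Pol^{S_n}$.

The bundle $\fQ_\mu$ is a direct sum of subbundles $\cN^h_\mu\subset\cF_\mu\times N^h$. Reading off weights, we find that the Euler classes $E^h_\mu=\eu(N^h/\cN_\mu^h)\in\Pol^{S_\mu}$ are
\begin{equation}\label{eq:euler}
E^i_\mu e(\Bi)=\prod_{\substack{r\preceq_\mu s\\ i_r=i,\ i_s=i+1}}(y_s-y_r)\,e(\Bi),\qquad
E^\bullet_\mu e(\Bi)=\prod_{r=1}^n\ \prod_{\substack{k>c_\mu(r)\\ \ch_k=i_r}}(-y_r)\,e(\Bi).
\end{equation}
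They are non-zero-divisors.

\begin{theorem}\label{thm:lattice}
There is a faithful $\Lambda$-linear action $\rho$ of $\tA_\bd$ on $\bigoplus_\mu\Pol^{S_\mu}$ which identifies $\tA_{\mu\la}$ with the space of all $\Lambda$-linear maps $\phi\colon\Pol^{S_\la}\to\Pol^{S_\mu}$ satisfying
\begin{equation}\label{eq:cond}
\phi(E^h_\la\Pol^{S_\la})\subset E^h_\mu\Pol^{S_\mu}\qquad\text{for all }h\in I\sqcup\{\bullet\}.
\end{equation}
\end{theorem}

\begin{proof}
Put $Y=\cF_\mu\times\cF_\la$ and $B=H_G^*(Y)$. Flag varieties are paved by affine spaces. So the K\"unneth formula and Poincar\'e duality give an isomorphism
\[
B=\Pol^{S_\mu}\otimes_\Lambda\Pol^{S_\la}\xrightarrow{\ \sim\ }\Hom_\Lambda(\Pol^{S_\la},\Pol^{S_\mu}),\qquad \beta\mapsto\Big(v\mapsto\int_{\cF_\la}\beta v\Big),
\]
and all these $\Lambda$-modules are free. In terms of the kernel $\beta$, condition \eqref{eq:cond} reads
\begin{equation}\label{eq:cond2}
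E^h_\la\,\beta\in E^h_\mu B\qquad\text{for all }h.
\end{equation}

\emph{Step 1: the action.} Pull all bundles back to $Y$, so that the Steinberg variety is $Z=\fQ_\mu\cap\fQ_\la\subset Y\times N$. Let $a\in H^G_*(Z)$. For an equivariant subbundle $\cE\subset Y\times N$ containing $Z$, let $a_\cE\in H^G_*(\cE)\cong B$ be the push-forward of $a$. Pushing further to $Y\times N$ shows that
\begin{equation}\label{eq:indep}
\eu(N/\cE)\,a_\cE\ \text{ does not depend on }\cE.
\end{equation}
Define $\rho(a)=a_{\fQ_\la}$. Apply \eqref{eq:indep} to $\fQ_\la$ and to $\cE=\cN^h_\mu\oplus\bigoplus_{h'\neq h}\cN_\la^{h'}$, and cancel the common factors. This gives $E^h_\la\rho(a)=E^h_\mu a_\cE$, so $\rho(a)$ satisfies \eqref{eq:cond2}.

By the projection formula, $a_{\fQ_\mu}$ is the kernel of the convolution operator $a*-$ from $H^G_*(\fQ_\la)\cong\Pol^{S_\la}$ to $H^G_*(\fQ_\mu)\cong\Pol^{S_\mu}$. With $E_\la=\prod_hE^h_\la$, statement \eqref{eq:indep} gives $\rho(a)\circ E_\la=E_\mu\circ(a*-)$. Thus over the fraction field of $\Lambda$, the map $\rho$ is conjugate to the convolution action, and so it is an action.

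\emph{Step 2: injectivity.} Number the $G$-orbits $\cO_1,\cO_2,\dots$ in $Y$ so that each $Y_j=\cO_1\cup\dots\cup\cO_j$ is closed. Each orbit contains a point fixed by the diagonal torus $T$, and a Levi factor of its stabilizer is a product of general linear groups. Hence $D_j=H^*_G(\cO_j)$ is the ring of invariants of a finite group in $H_T^*(\mathrm{pt})=\K[t_1,\dots,t_n]$. In particular it is even, and so is the homology of the vector bundle $Z|_{\cO_j}$. The long exact sequences therefore break into short ones. So the spaces $H^G_*(Z|_{Y_j})$ filter $\tA_{\mu\la}$, the ideals $B_j=H^G_*(Y_j)$ filter $B$, and in both cases the subquotients are the $D_j$.

Fix $j$, and let $N_\la^h,N_\mu^h\subset N^h$ be the fibres of $\cN^h_\la,\cN^h_\mu$ at a $T$-fixed point of $\cO_j$. The map $\rho$ respects the filtrations, and on $D_j$ it is multiplication by
\[
\epsilon=\prod_h\epsilon^h,\qquad\epsilon^h=\eu\big(N^h_\la/(N^h_\la\cap N^h_\mu)\big).
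\]
The weights of $N$ are of the form $t_s-t_r$ with $r\neq s$, or $-t_r$. So $\epsilon\neq0$, and $\rho$ is injective.

\emph{Step 3: the image.} Suppose $\beta\in B_j$ satisfies $E_\la^h\beta=E^h_\mu\beta^h$ for all $h$, and let $\bar\beta$ be its image in $D_j$. Since $E^h_\mu$ acts injectively on every subquotient of the filtration, $\beta^h\in B_j$. Passing to $D_j$ and cancelling $\eu(N^h/(N^h_\la+N^h_\mu))$, we find that
\[
\epsilon^h\ \text{ divides }\ \bar\beta\cdot\eu\big(N^h_\mu/(N^h_\la\cap N^h_\mu)\big)\quad\text{in }\K[t_1,\dots,t_n].
\]
The last Euler class is coprime to $\epsilon^h$. For $h\in I$ this holds because the weights of $N^h$ have multiplicity one and are pairwise non-proportional. For $h=\bullet$ it holds because within each weight space, one of $N^\bullet_\la$ and $N^\bullet_\mu$ contains the other. Hence $\epsilon^h$ divides $\bar\beta$.

The $\epsilon^h$ are pairwise coprime. Indeed, a common factor could only come from two weights $t_s-t_r$ and $t_r-t_s$ of $\bigoplus_hN^h_\la$, and these cannot both occur because $f$ strictly lowers the flag. So $\epsilon$ divides $\bar\beta$, and the quotient is invariant, hence lies in $D_j$. By Step~2 we can subtract an element of the image of $\rho$ from $\beta$ to land in $B_{j-1}$. Induction on $j$ finishes the proof.
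\end{proof}

\begin{ex}
For $e=2$ it matters that the arrows are treated separately. Take $\bd=\alpha_0+\alpha_1$, and let $t$ be the weight of $N^0$. On the two components of $\cF_\tau$, the pair $(E^0_\tau,E^1_\tau)$ equals $(t,1)$ and $(1,-t)$. So maps between these components must be divisible by $t$, although the products $E^0_\tau E^1_\tau$ agree up to sign.
\end{ex}

\subsection{Dots and crossings}
As in \cite{VV,SW}, the generators of the quiver Hecke algebra are realized in $\tA_{\tau\tau}$. The elements $e(\Bi)$ and $y_r$ are classes on the diagonal and act by multiplication. (Our $y_r$ follow \cite{BK}; the dots of \cite{SW} are their negatives.)

Let $\tau_r$ be obtained from $\tau$ by joining the blocks $\{r\}$ and $\{r+1\}$. The fundamental class of the pull-back of $\fQ_{\tau_r}$ to $\cF_\tau$ defines a {\bf split} in $\tA_{\tau\tau_r}$ and a {\bf merge} in $\tA_{\tau_r\tau}$. Under $\rho$, the split is the inclusion of invariants. The merge is multiplication by $\eu(\fQ_\tau/\fQ_{\tau_r})$ followed by integration along $\cF_\tau\to\cF_{\tau_r}$. On the component $\Bi$, this projection is a $\mathbb P^1$-bundle if $i_r=i_{r+1}$, and an isomorphism onto a component otherwise. So the {\bf crossing} $\psi_re(\Bi)=e(s_r\Bi)\cdot\mathrm{split}\cdot\mathrm{merge}\cdot e(\Bi)$ acts on $\Pol e(\Bi)$ by
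\begin{equation}\label{eq:psi}
\begin{cases}
(y_{r+1}-y_r)^{-1}(1-s_r)&\text{if }i_r=i_{r+1},\\
s_r\circ(y_r-y_{r+1})&\text{if }i_r=i_{r+1}+1,\\
s_r&\text{otherwise.}
\end{cases}
\end{equation}

\section{An affine Schur algebra}\label{sec:affine}

\subsection{Intersections of ideals}
Let $P=\K[X_1,\dots,X_n]$ and $\Sigma=P^{S_n}$, and let $\partial_r=(X_r-X_{r+1})^{-1}(1-s_r)$ be the Demazure operator. Let $\Hf$ be the Hecke algebra of $S_n$, with $(T_r-q)(T_r+1)=0$. The (polynomial) {\bf affine Hecke algebra} $\cH$ is the vector space $P\otimes\Hf$, with both factors as subalgebras and with
\begin{equation}\label{eq:rel}
T_r\,g=s_r(g)\,T_r+\big(X_{r+1}-\sigma(X_{r+1})\big)\partial_r(g)\qquad(g\in P).
\end{equation}
In particular, $s_r$-invariant polynomials commute with $T_r$, and $\Sigma$ is central. There is an anti-involution $*$ fixing all $T_r$ and $X_r$. The algebra $\fH_n$ is the quotient of $\cH$ by the ideal generated by $\prod_k(X_1-Q_k)$. Following \cite{DJM}, we put
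\begin{equation}\label{eq:m}
x_\mu=\sum_{w\in S_\mu}T_w,\qquad u_\mu=\prod_{r=1}^n\prod_{k>c_\mu(r)}(X_r-Q_k),\qquad m_\mu=u_\mu x_\mu=x_\mu u_\mu .
\end{equation}
Recall that for a free left $\Hf$-module $M$ we have
\begin{equation}\label{eq:eigen}
x_\mu M=\{m\in M\mid T_rm=qm\text{ for all }s_r\in S_\mu\},
\end{equation}
and likewise for right modules.

\begin{definition}
Let $\tS_n=\bigoplus_{\mu,\la}\tS_{\mu\la}$, where $\tS_{\mu\la}=m_\mu\cH\cap\cH m_\la$. We define the product $\tS_{\mu\kappa}\times\tS_{\kappa\la}\to\tS_{\mu\la}$ by
\[
(hm_\kappa)\circ(m_\kappa h')=hm_\kappa h'.
\]
\end{definition}

If we view $z\in\tS_{\mu\la}$ as the map $m_\la\cH\to m_\mu\cH$, $m_\la h\mapsto zh$, this product is composition. So $\tS_n$ is an associative $\Sigma$-algebra, with idempotents $1_\mu=m_\mu\in\tS_{\mu\mu}$.

\subsection{Completions and Demazure operators}
The algebra $\cH$ acts on $P=\cH/\sum_r\cH(T_r-q)$. By \eqref{eq:rel}, the action is given by
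\begin{equation}\label{eq:T}
T_r=q+\big(X_{r+1}-\sigma(X_r)\big)\partial_r .
\end{equation}
Thus $T_rg=qg$ if and only if $s_r(g)=g$.

Let $\hSig$ be the completion of $\Sigma$ at the multiset containing each $\zeta_i$ exactly $d_i$ times, and let $\widehat\Lambda$ be the completion of $\Lambda$ with respect to its grading. A hat on a module denotes base change to $\hSig$ or $\widehat\Lambda$. Base change is flat, so it commutes with invariants, finite intersections and $\Hom$ between finitely generated modules. The ring $\hP$ is a product of power series rings, one for each point $(\zeta_{i_1},\dots,\zeta_{i_n})$. We identify it $S_n$-equivariantly with $\widehat{\Pol}$ by
\begin{equation}\label{eq:Xy}
X_re(\Bi)=q^{i_r}(1-y_r)e(\Bi)\quad\text{if }q\neq1,\qquad X_re(\Bi)=(i_r+y_r)e(\Bi)\quad\text{if }q=1.
\end{equation}
Then $\hSig=\widehat\Lambda$. On the summand $\Bi$ we have, up to units,
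\begin{equation}\label{eq:units}
X_s-\sigma(X_r)\sim\begin{cases}y_s-y_r&\text{if }i_s=i_r+1,\\1&\text{otherwise,}\end{cases}
\qquad
X_r-Q_k\sim\begin{cases}y_r&\text{if }i_r=\ch_k,\\1&\text{otherwise.}\end{cases}
\end{equation}
Put $\Delta_i=E^i_\tau$ for $i\in I$. By \eqref{eq:euler}, for $w\in S_n$ we have
\begin{equation}\label{eq:wDelta}
w(\Delta_i)e(\Bi)=\prod_{\substack{w^{-1}(r)<w^{-1}(s)\\ i_r=i,\ i_s=i+1}}(y_s-y_r)\,e(\Bi),
\end{equation}
which is a product of distinct primes.

\begin{lemma}\label{lem:hecke}
The algebra $\hH$ acts faithfully on $\hP$. Its image consists of all $\hSig$-linear endomorphisms which preserve $\Delta_i\hP$ for every $i\in I$.
\end{lemma}

\begin{proof}
We first check that $T_r$ preserves $\Delta_i\hP$. Write $\Delta_i=\delta\Delta'$, where $\delta$ collects the factors for the pair $(r,r+1)$. Then $\Delta'$ is $s_r$-invariant, and $\delta$ divides $X_{r+1}-\sigma(X_r)$ by \eqref{eq:units}. Hence $(T_r-q)(\Delta_ig)=\Delta'(X_{r+1}-\sigma(X_r))\partial_r(\delta g)$ lies in $\Delta_i\hP$.

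It is classical that $\End_\Sigma(P)$ is the nil-Hecke algebra $\bigoplus_{w\in S_n}P\partial_w$, in any characteristic; see \cite[\S3.1]{Rou}. The same then holds with hats. Modulo terms $\hP\partial_v$ with $l(v)<l(w)$, we have $\partial_wg\equiv w(g)\partial_w$ for $g\in\hP$. Hence, by \eqref{eq:T},
\[
T_w\equiv\pi_w\partial_w,\qquad\pi_w=\prod_{r<s,\ w^{-1}(r)>w^{-1}(s)}\big(X_s-\sigma(X_r)\big).
\]
Since $\pi_w$ is a non-zero-divisor, the action is faithful.

Now let $\phi=\sum_wg_w\partial_w$ preserve all $\Delta_i\hP$, and take $w$ of maximal length with $g_w\neq0$. We have $\phi\Delta_i=\Delta_i\phi'$ for some endomorphism $\phi'$. Comparing coefficients of $\partial_w$ shows that $\Delta_i$ divides $g_w\,w(\Delta_i)$. By \eqref{eq:wDelta}, $g_we(\Bi)$ is therefore divisible by $y_s-y_r$ whenever $r<s$, $w^{-1}(r)>w^{-1}(s)$ and $i_s=i_r+1$. These are distinct primes, and by \eqref{eq:units} their product is $\pi_we(\Bi)$ up to a unit. So we can remove the term $g_w\partial_w$ by subtracting an element of $\hP T_w$, and we conclude by induction.
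\end{proof}

\subsection{Comparison with the convolution algebra}
By \eqref{eq:wDelta}, $E^i_\mu$ is the least common multiple of the $w(\Delta_i)$ with $w\in S_\mu$, so $E^i_\mu\hP^{S_\mu}=\hP^{S_\mu}\cap\Delta_i\hP$. By \eqref{eq:units}, $E_\mu^\bullet\hP^{S_\mu}=u_\mu\hP^{S_\mu}$. Theorem~\ref{thm:lattice} therefore identifies the completion of $\tA_{\mu\la}$ with the space of $\hSig$-linear maps $\phi\colon\hP^{S_\la}\to\hP^{S_\mu}$ such that
\begin{enumerate}[(a)]
\item $\phi(\hP^{S_\la}\cap\Delta_i\hP)\subset\Delta_i\hP$ for all $i\in I$, and
\item $\phi(u_\la\hP^{S_\la})\subset u_\mu\hP$.
\end{enumerate}

\begin{theorem}\label{thm:affine}
The maps $\phi\mapsto\phi\circ m_\la$ define an isomorphism of algebras $\widehat\Lambda\otimes_\Lambda\tA_\bd\cong\hSig\otimes_\Sigma\tS_n$, which sends $1_\mu$ to $1_\mu$.
\end{theorem}

\begin{proof}
Since $T_rm_\la=qm_\la$ for $s_r\in S_\la$, the operator $m_\la$ maps $P$ into $P^{S_\la}$. It is $P^{S_\la}$-linear, and it is non-zero by Lemma~\ref{lem:hecke}. So $m_\la P$ is a non-zero ideal in the domain $P^{S_\la}$, which is finite over $\Sigma$. This ideal therefore contains a non-zero element of $\Sigma$, and
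\begin{equation}\label{eq:torsion}
\hP^{S_\la}/m_\la\hP\ \text{ and }\ \hP^{S_\la}/x_\la\hP\ \text{ are torsion $\hSig$-modules.}
\end{equation}
In particular $\phi\mapsto\phi m_\la$ is injective. We show that its image is $m_\mu\hH\cap\hH m_\la$.

Let $\phi$ satisfy (a) and (b), and put $z=\phi m_\la$. By (a) and Lemma~\ref{lem:hecke}, the operator $\phi x_\la$ lies in $\hH$. By \eqref{eq:eigen} it lies in $\hH x_\la$, so $z\in\hH m_\la$. By (b), we have $z=u_\mu z'$ for an endomorphism $z'$ of $\hP$ with image in $\hP^{S_\mu}$. Since $u_\mu$ is coprime to each $\Delta_i$, the operator $z'$ also preserves each $\Delta_i\hP$. Thus $z'\in\hH$. Now \eqref{eq:eigen} gives $z'\in x_\mu\hH$, so $z\in m_\mu\hH$.

Conversely, let $z=hm_\la=m_\mu h'$, and let $\phi$ be the restriction of $h$ to $\hP^{S_\la}$. Then $\phi m_\la=z$ has image in $\hP^{S_\mu}$, and by \eqref{eq:torsion} so does $\phi$. Condition (a) holds because $h\in\hH$. For (b), note that $zT_r=qz$ for $s_r\in S_\la$. After cancelling $u_\mu$, the same holds for $x_\mu h'$, so $x_\mu h'=h''x_\la$ for some $h''\in\hH$ by \eqref{eq:eigen}. Thus $hu_\la x_\la=u_\mu h''x_\la$. By \eqref{eq:torsion}, the operators $hu_\la$ and $u_\mu h''$ agree on $\hP^{S_\la}$, which gives (b).

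Finally, if $\phi'm_\la=m_\kappa h'$, then $\phi\phi'm_\la=(\phi m_\kappa)h'=(\phi m_\kappa)\circ(\phi'm_\la)$. So the map is multiplicative.
\end{proof}

\section{Cyclotomic quotients}\label{sec:cyc}

\subsection{A bimodule decomposition}
We replace the monomials in $P$ by a basis adapted to the $u_\mu$. Put $Q_k=0$ for $k\leq0$, and for $t\geq 0$ and $a\in\Z_{\geq0}^n$ define
\[
p_t(X)=\prod_{k=\ell-t+1}^{\ell}(X-Q_k),\qquad u^a=\prod_{r=1}^np_{a_r}(X_r).
\]
If $a\geq b$ entrywise, then $u^b$ divides $u^a$. We call $a$ {\bf dominant} if it is weakly decreasing. We have $u_\mu=u^{b(\mu)}$ for the dominant vector with entries $b(\mu)_r=\ell-c_\mu(r)$.

The group $S_n$ acts on vectors by $(wa)_r=a_{w^{-1}(r)}$. For dominant $\eta$, let $S_\eta$ be its stabilizer, and $D_\eta$ the set of shortest representatives of $S_n/S_\eta$. Note that $u^\eta$ commutes with $T_w$ for $w\in S_\eta$.

\begin{lemma}\label{lem:basis}
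Let $b$ be dominant.
\begin{enumerate}[\rm(1)]
\item The elements $T_wu^\eta$, with $\eta$ dominant and $w\in D_\eta$, form a basis of $\cH$ as a right $\Hf$-module.
\item If $\eta$ is dominant, $w\in S_n$ and $w\eta\geq b$, then $T_wu^\eta\in u^b\cH$.
\item The basis elements with $w\eta\geq b$ span $u^b\cH$ as a right $\Hf$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $\cH=\bigoplus_aX^a\Hf$ by the size $\sum_ra_r^2$ of $a$, and write $\equiv$ for equality modulo terms of smaller size. Clearly $u^a\equiv X^a$. If $a_r>a_{r+1}$, then $\partial_r(X^a)$ is the sum of the monomials obtained by replacing $(a_r,a_{r+1})$ with $(a_r-1-j,\,a_{r+1}+j)$ for $0\leq j<a_r-a_{r+1}$. Also $\partial_r(X^{s_ra})=-\partial_r(X^a)$. So \eqref{eq:rel} shows that left multiplication by $T_r$ preserves the filtration, and that
\[
T_rX^a\equiv X^{s_ra}(T_r+1-q)=qX^{s_ra}T_r^{-1}\qquad\text{if }a_r>a_{r+1}.
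\]
For $w\in D_\eta$, each letter of a reduced expression acts in this way, so
\begin{equation}\label{eq:lead}
T_wu^\eta\equiv X^{w\eta}\cdot(\text{a unit of }\Hf).
\end{equation}
Since $(\eta,w)\mapsto w\eta$ is a bijection onto $\Z_{\geq0}^n$, this proves (1).

(2) We use induction on $l(w)$, for all $b$ at once. The case $w=1$ is clear. Otherwise write $w=s_rw'$ with $l(w')<l(w)$. Then $(w\eta)_{r+1}\geq(w\eta)_r\geq b_r$. Let $b'$ be obtained from $b$ by raising $b_{r+1}$ to $b_r$. It is dominant and fixed by $s_r$, and $w\eta\geq b'$. Hence also $w'\eta\geq b'$, and
\[
T_wu^\eta=T_rT_{w'}u^\eta\in T_ru^{b'}\cH=u^{b'}\cH\subset u^b\cH .
\]

(3) The terms of largest size in an element $\sum_au^bX^ah_a$, with $h_a\in\Hf$, are of the form $X^{a+b}h_a$. By \eqref{eq:lead} we can cancel them using basis elements with $w\eta=a+b\geq b$. By (2) the difference still lies in $u^b\cH$, so we can induct on the size.
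\end{proof}

\begin{corollary}\label{cor:decomp}
Put $\cH(\eta)=\Hf u^\eta\Hf$. Then $\cH=\bigoplus_{\eta\ \mathrm{dominant}}\cH(\eta)$. The ideals $m_\mu\cH$ and $\cH m_\la$ are homogeneous for this decomposition, and the kernel of $\cH\to\fH_n$ is $J=\bigoplus_{\eta_1\geq\ell}\cH(\eta)$.
\end{corollary}

\begin{proof}
We have $\cH(\eta)=\sum_{w\in D_\eta}T_wu^\eta\Hf$, so the sum is direct and equals $\cH$ by Lemma~\ref{lem:basis}(1). The ideal $u_\mu\cH$ is homogeneous by parts (2) and (3), and hence so is $m_\mu\cH=x_\mu u_\mu\cH$. Since $*$ preserves each $\cH(\eta)$, the same is true for $\cH m_\la$.

Taking $b=(\ell,0,\dots,0)$ in part (3) gives $p_\ell(X_1)\cH\subset J$. Conversely, $p_\ell(X_1)$ divides $u^\eta$ if $\eta_1\geq\ell$. So $J=\Hf p_\ell(X_1)\cH$ is a right ideal. Being $*$-stable, it is two-sided, and so it is the ideal generated by $p_\ell(X_1)$.
\end{proof}

This is an analogue of the Cartan decomposition. By \eqref{eq:lead} it contains the basis theorem of Ariki and Koike \cite{AK}.

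\subsection{The violating ideal}

\begin{prop}\label{prop:factor}
If $\eta_1\geq\ell$, then $\tS_{\mu\la}\cap\cH(\eta)\subset\sum_{\kappa\ \mathrm{violating}}\tS_{\mu\kappa}\circ\tS_{\kappa\la}$.
\end{prop}

\begin{proof}
Let $z\in\tS_{\mu\la}\cap\cH(\eta)$, and write it uniquely as $z=\sum_{w\in D_\eta}T_wz_w$ with $z_w\in u^\eta\Hf$.

We first claim that each $z_w$ lies in $\cH m_\la$. Let $M=u^\eta\Hf\cap\cH m_\la$. By the image of Lemma~\ref{lem:basis} under $*$, the space $\cH m_\la\cap\cH(\eta)$ is generated as a left $\Hf$-module by the elements $u^\eta T_{v^{-1}}x_\la$ with $v\in D_\eta$ and $v\eta\geq b(\la)$. These lie in $M$. Since $M$ is stable under left multiplication by $T_v$ for $v\in S_\eta$, we get $z\in\Hf M=\sum_{w\in D_\eta}T_wM$. The claim follows by uniqueness.

Next we use that $z\in x_\mu(u_\mu\cH\cap\cH(\eta))$. By Lemma~\ref{lem:basis}(3), and since $x_\mu T_v=q^{l(v)}x_\mu$ for $v\in S_\mu$, we can write
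\begin{equation}\label{eq:z}
z=\sum_wx_\mu T_wu^\eta h_w,\qquad h_w\in\Hf,
\end{equation}
where $w$ runs over the shortest representatives of $S_\mu\backslash S_n/S_\eta$ with $w\eta\geq b(\mu)$. For such a $w$, the group $w^{-1}S_\mu w\cap S_\eta$ is a standard Young subgroup. Let $\kappa$ be the multi-composition with
\[
S_\kappa=w^{-1}S_\mu w\cap S_\eta,\qquad b(\kappa)_r=\min(\eta_r,\ell).
\]
It is violating because $\eta_1\geq\ell$. The Mackey formula for double cosets (see \cite{DJ}) reads
\begin{equation}\label{eq:mackey}
x_\mu T_w=\sum_{v\in D_\eta\cap S_\mu wS_\eta}T_v\,x_\kappa .
\end{equation}
Comparing with \eqref{eq:z}, we see that $z_w=x_\kappa u^\eta h_w$. This lies in $m_\kappa\cH$ because $u_\kappa$ divides $u^\eta$. Together with the claim, this gives $z_w\in\tS_{\kappa\la}$.

Finally, put $g_w=x_\mu T_wu_\kappa$. It lies in $\cH m_\kappa$ by \eqref{eq:mackey}. It lies in $m_\mu\cH$ by Lemma~\ref{lem:basis}(2), since the entries of $b(\mu)$ are at most $\ell$ and so $wb(\kappa)\geq b(\mu)$. Thus $g_w\in\tS_{\mu\kappa}$. By \eqref{eq:mackey} we have $g_w\circ z_w=x_\mu T_wu^\eta h_w$, so $z=\sum_wg_w\circ z_w$.
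\end{proof}

\begin{theorem}\label{thm:cyc}
Reduction modulo $J$ defines a surjective homomorphism $\tS_n\to\bS_n$. Its kernel is generated by the $1_\kappa$ with $\kappa$ violating.
\end{theorem}

\begin{proof}
The algebra $\fH_n$ is symmetric, by \cite{MM} for $q\neq1$ and by \cite[Appendix]{BKhl} for $q=1$. In particular it is self-injective, so every homomorphism $m_\la\fH_n\to\fH_n$ is left multiplication by an element of $\fH_n$. Evaluation at $m_\la$ therefore gives
\[
\Hom_{\fH_n}(m_\la\fH_n,m_\mu\fH_n)=m_\mu\fH_n\cap\fH_nm_\la,
\]
and composition is given by the same formula as $\circ$. If $\kappa$ is violating, then $m_\kappa\in J$. So reduction is an algebra map $\tS_n\to\bS_n$ which kills these $1_\kappa$.

By Corollary~\ref{cor:decomp}, reduction modulo $J$ just discards the summands $\cH(\eta)$ with $\eta_1\geq\ell$. It therefore commutes with intersections of homogeneous subspaces. Hence $\tS_{\mu\la}$ maps onto $m_\mu\fH_n\cap\fH_nm_\la$, with kernel $\bigoplus_{\eta_1\geq\ell}\tS_{\mu\la}\cap\cH(\eta)$. Now apply Proposition~\ref{prop:factor}.
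\end{proof}

\section{The isomorphism and graded Weyl modules}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The eigenvalues of the $X_r$ on $\fH_n$ lie among the $\zeta_i$; see \cite[\S\S3.1, 4.1]{BK}. So the finite-dimensional $\Sigma$-algebra $\bS_n$ is the direct sum of its completions $\bS_\bd=\hSig\otimes_\Sigma\bS_n$, where $\bd$ runs over the dimension vectors with sum $n$. Divide both sides of Theorem~\ref{thm:affine} by the violating idempotents. By Theorem~\ref{thm:cyc} we obtain
\[
\widehat\Lambda\otimes_\Lambda A_\bd\cong\bS_\bd .
\]
Since $A_\bd$ is a finitely generated graded $\Lambda$-module, the left side is the product of its graded pieces. As this product is finite-dimensional, it equals $A_\bd$. Summing over $\bd$ gives the isomorphism $\Phi$, and $\Phi(1_\mu)$ is the projection onto $m_\mu\fH_n$.

It remains to compute $\Phi$ on $e(\Bi)$, $y_r$ and $\psi_r$. Since $m_\tau=1$, the map $\Phi$ sends the class of an element of $\tA_{\tau\tau}$ to the image in $1_\tau\bS_n1_\tau=\fH_n$ of the element of $\hH$ which acts on $\hP$ in the same way. Put
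\[
\theta=\frac{X_r-\sigma(X_{r+1})}{X_r-X_{r+1}}.
\]
The Brundan--Kleshchev isomorphism \cite[\S\S3, 4]{BK} sends $e(\Bi)$ to the projection onto the generalized eigenspace for $(\zeta_{i_1},\dots,\zeta_{i_n})$, sends $y_r$ to the element defined by \eqref{eq:Xy}, and sends $\psi_re(\Bi)$ to $(T_r+\mathsf p)\mathsf q^{-1}e(\Bi)$, where
\[
(\mathsf p,\mathsf q)=\begin{cases}
\big(1,\ (y_{r+1}-y_r)\theta\big)&\text{if }i_r=i_{r+1},\\
\big(1-\theta,\ \theta/(y_r-y_{r+1})\big)&\text{if }i_r=i_{r+1}+1,\\
(1-\theta,\ \theta)&\text{otherwise.}
\end{cases}
\]
In the last two cases \cite{BK} allows a choice of the unit $\mathsf q$, and we have made one; see Remark~\ref{rem:choice}. Formula \eqref{eq:T} can be rewritten as $T_r+1=(1+s_r)\circ\theta$. Hence $(T_r+\mathsf p)\mathsf q^{-1}e(\Bi)$ acts on $\hP$ by \eqref{eq:psi} in all three cases. So $\Phi$ agrees with the Brundan--Kleshchev isomorphism on the generators. In particular, these generators identify $\bigoplus_\bd 1_\tau A_\bd1_\tau$ with $R^\nu$, and $\Phi$ extends that isomorphism.
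\end{proof}

\begin{remark}\label{rem:choice}
The condition on $\mathsf q$ in \cite{BK} prescribes the product $\mathsf q(\Bi)\cdot s_r(\mathsf q(s_r\Bi))$. So any other choice depending only on $(i_r,i_{r+1})$ is ours multiplied by units $g_{i_ri_{r+1}}(y_r,y_{r+1})$ with $g_{ij}(u,v)g_{ji}(v,u)=1$. Fix a total order on $I$. The new choice amounts to conjugation by
\[
U=\sum_\Bi\ \prod_{r<s,\ i_r<i_s}g_{i_ri_s}(y_r,y_s)\,e(\Bi).
\]
Conjugation by $U+(1-1_\tau)$ extends this to $\bS_n$, so Theorem~\ref{thmA} holds for each such choice.
\end{remark}

\begin{remark}\label{rem:signed}
The signed permutation modules use $\sum_{w\in S_\mu}(-q)^{-l(w)}T_w$ in place of $x_\mu$. Pass to the generators $-q^{-1}T_r$ and $X_r$, or $-T_r$ and $-X_r$ if $q=1$. This turns the signed Schur algebra for $q$ and $(\ch_k)$ into the algebra \eqref{eq:S} for $q^{-1}$ and $(-\ch_k)$. Apply Theorem~\ref{thmA} to the latter and rename the vertex $i$ as $-i$. The result is the signed version of the theorem, with the arrows of $\Gamma$ reversed and the Brundan--Kleshchev isomorphism formed from the new generators.

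Once the vertex $i$ stands for the eigenvalue $\zeta_i$, the sign and the orientation must be matched in this way. For example, let $n=\ell=2$, $(\ch_1,\ch_2)=(0,1)$ and $e\geq3$. Counting semistandard tableaux shows that the summand for $\bd=\alpha_0+\alpha_1$ has dimension $5^2+4^2+1^2$ in the algebra \eqref{eq:S}, but $3^2+4^2+2^2$ in the signed one.
\end{remark}

For Theorem~\ref{thmB} we use the ungraded cellular structure of $\bS_n$. This is \cite[\S6]{DJM}, or \cite[\S6]{AMR} for $q=1$, and we need it in the following form. Let $\xi$ run over the $\ell$-multi-partitions of $n$, ordered by dominance or by a total order refining it.
\begin{itemize}
\item The cellular ideals $\bS_n^{\geq\xi}$ and $\bS_n^{>\xi}$ are generated by the $1_{\xi'}$ with $\xi'\geq\xi$ and $\xi'>\xi$ respectively, and $\bS_n=\sum_\xi\bS_n^{\geq\xi}$.
\item The Weyl module is $W^\xi=\bS_n1_\xi/\bS_n^{>\xi}1_\xi$, and $\dim1_\mu W^\xi$ is the number of semistandard tableaux of shape $\xi$ and type $\mu$.
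\item We have $\dim\bS_n=\sum_\xi(\dim W^\xi)^2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Identify $A^\bnu$ with $\bS^\bnu$ via $\Phi$. The idempotents $1_\mu$ are homogeneous of degree $0$, so the cellular ideals and the modules $W^\xi$ are graded. Exchanging the two factors of the Steinberg varieties defines a degree-preserving anti-involution $\dagger$. It fixes each $1_\mu$, and hence each cellular ideal.

Choose homogeneous elements $B_\sS\in1_\mu\bS_n1_\xi$ lifting a basis of $1_\mu W^\xi$, indexed by the semistandard tableaux $\sS$ of shape $\xi$ and type $\mu$. For $\sS,\sT$ of the same shape, put $C_{\sS,\sT}=B_\sS B_\sT^\dagger$. The elements of shape $\xi$ span $\bS_n1_\xi\bS_n$ modulo $\bS_n^{>\xi}$. By induction, those of shape $\geq\xi$ span $\bS_n^{\geq\xi}$. So the $C_{\sS,\sT}$ span $\bS_n$, and by counting they form a basis.

We have $C_{\sS,\sT}^\dagger=C_{\sT,\sS}$ and $\deg C_{\sS,\sT}=\deg B_\sS+\deg B_\sT$. If $a\in\bS_n$ acts on $W^\xi$ by $aB_\sS=\sum_{\sS'}r_a(\sS',\sS)B_{\sS'}$, then
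\[
aC_{\sS,\sT}\equiv\sum_{\sS'}r_a(\sS',\sS)\,C_{\sS',\sT}\pmod{\bS_n^{>\xi}}.
\]
These are the axioms of a graded cellular basis, and the cell modules are the graded modules $W^\xi$.
\end{proof}

\begin{thebibliography}{AMR}

\bibitem[AK]{AK} S. Ariki and K. Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).

\bibitem[AMR]{AMR} S. Ariki, A. Mathas and H. Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. 182 (2006).

\bibitem[BK1]{BKhl} J. Brundan and A. Kleshchev, \emph{Schur--Weyl duality for higher levels}, Selecta Math. 14 (2008).

\bibitem[BK2]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

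\bibitem[Cr]{Cri} D. Crisan, \emph{Convolution algebras associated to representations}, arXiv:2606.19783.

\bibitem[DJ]{DJ} R. Dipper and G. James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. 52 (1986).

\bibitem[DJM]{DJM} R. Dipper, G. James and A. Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. 229 (1998).

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. 128 (1997).

\bibitem[HM]{HM} J. Hu and A. Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010).

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem[LM]{LM} C.-J. Lai and A. Minets, \emph{Schurification of polynomial quantum wreath products}, arXiv:2502.02108.

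\bibitem[Lu]{Lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem[MaS]{MaS} R. Maksimau and C. Stroppel, \emph{Higher level affine Schur and Hecke algebras}, arXiv:1805.02425.

\bibitem[MM]{MM} G. Malle and A. Mathas, \emph{Symmetric cyclotomic Hecke algebras}, J. Algebra 205 (1998).

\bibitem[MiS]{MiS} V. Miemietz and C. Stroppel, \emph{Affine quiver Schur algebras and $p$-adic $GL_n$}, arXiv:1601.07323.

\bibitem[Ro]{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[SSW]{SSW} Y. Shen, L. Song and W. Wang, \emph{Affine and cyclotomic $q$-Schur categories via webs}, arXiv:2504.10270.

\bibitem[SoW]{SoW} L. Song and W. Wang, \emph{Affine and cyclotomic Schur categories}, arXiv:2407.10119.

\bibitem[SW]{SW} C. Stroppel and B. Webster, \emph{Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).

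\bibitem[We]{Web} B. Webster, \emph{On graded presentations of Hecke algebras and their generalizations}, arXiv:1305.0599.

\end{thebibliography}

\end{document}
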